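\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\DeclareMathOperator{\dv}{div}
\def\CP{{\mathbb C\mathbb P}}
\def\ro{\mathring{r}}

\begin{document}

\title{Four-Manifolds with Harmonic Curvature, Warped Products, and Torus Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every known compact $4$-manifold with harmonic curvature belongs to one of five classes listed by Derdzi\'nski. We prove that this list is complete among manifolds of non-zero Euler characteristic whose metric is a warped product on some open set, or whose isometry group has dimension at least two. We also prove it complete among manifolds whose Ricci tensor is smoothly diagonalizable.
\end{abstract}

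\section{Introduction}

A connected Riemannian manifold $(M,g)$ has {\em harmonic curvature} if its curvature tensor $\mathcal R$ satisfies
\begin{equation}\label{hc}
\dv \mathcal R=0 .
\end{equation}
This says that the Levi-Civita connection is a Yang--Mills connection or, equivalently, that the Ricci tensor $r$ satisfies the Codazzi equation. In particular, all Einstein metrics are solutions. It is a long-standing problem to determine the other compact solutions \cite[Chapter 16]{bes}.

In dimension three, the solutions are exactly the conformally flat metrics of constant scalar curvature, so the first open case is dimension four. Here Bourguignon \cite{bou} proved that a compact oriented solution of non-zero signature is Einstein. Every known compact solution is locally of one of the following types \cite{d25}:
\begin{enumerate}[(a)]
\item an Einstein metric;
\item a conformally flat metric of constant scalar curvature;
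\item the product of a line and a conformally flat $3$-manifold of constant scalar curvature;
\item a product of two surfaces of constant curvature;
\item a warped product $(K+c)^{-2}(g_1+g_2)$, where the surface metric $g_2$ has constant curvature $c$, while the Gauss curvature $K$ of $g_1$ is nowhere equal to $-c$ and makes $(K+c)^3+3(K+c)\Delta K-6|dK|^2$ constant.
\end{enumerate}
We will call these metrics {\em standard}, and all other four-dimensional solutions of \eqref{hc} {\em non-standard}. The classification problem is to decide whether a compact $4$-manifold can carry a non-standard metric.

Derdzi\'nski showed that a solution is standard if its self-dual Weyl curvature $W^+$ has a repeated eigenvalue everywhere \cite{d88}, or if its Ricci tensor does \cite{d25}. However, the problem cannot be settled by local arguments alone, because Derdzi\'nski and Piccione \cite{dp1} found complete non-standard metrics. Their examples are warped products with one-dimensional fibers, and so it is natural to look for compact examples of the same kind; compare the question raised in the introduction of \cite{dp2}. An integration by parts \cite[Theorem 1.4]{dp1} excludes global warped products over a closed base. But that argument requires the warping function to be everywhere positive. It does not apply when the circle fibers shrink to points, as they do on the round $4$-sphere, and as they must if the Euler characteristic $\chi(M)$ is non-zero. Our main result deals with this situation.

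\begin{main}\label{warp}
Let $(M,g)$ be a compact $4$-manifold with harmonic curvature and $\chi(M)\neq0$. If some non-empty open subset of $M$ is isometric to a warped product, then $g$ is standard.
\end{main}

One ingredient of the proof needs no global hypotheses:

\begin{main}\label{corner}
Let $(M,g)$ be a $4$-manifold with harmonic curvature, not necessarily complete. If two linearly independent, commuting Killing fields have a common zero, then $g$ is standard.
\end{main}

Together, these results sharply limit the symmetry of any new example.

\begin{cor}
Let $(M,g)$ be a compact $4$-manifold with harmonic curvature and $\chi(M)\neq0$. Suppose that its isometry group has dimension at least two, or that some non-trivial Killing field has a non-isolated zero. Then $g$ is standard. If $M$ is moreover simply connected, then either $g$ is Einstein, or $M=S^2\times S^2$ and $g$ is of type {\rm (d)} or {\rm (e)}.
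\end{cor}

For instance, a $T^2$-invariant metric with harmonic curvature on $S^4$, on $\CP_2\#\overline{\CP}_2$, or on a connected sum of two or more copies of $S^2\times S^2$ must be Einstein. Bourguignon's theorem gives no information on these manifolds, since their signatures vanish. The exception made for $S^2\times S^2$ is needed, as both (d) and (e) occur there \cite{d88,dp2}. For the toric Einstein metrics themselves, see \cite{lisun}.

These results are proved in \S\ref{axes}, by studying the equations that \eqref{hc} induces on a surface fixed by a circle of isometries. In \S\ref{frames}, we prove a complementary result in which no symmetry is assumed:

\begin{main}\label{frame}
Let $(M,g)$ be a compact $4$-manifold with harmonic curvature, and suppose that every point has a neighborhood on which the Ricci tensor is diagonalized by a smooth orthonormal frame. Then $g$ is standard. In particular, if the Ricci tensor has four distinct eigenvalues at every point, then $g$ is of type {\rm (b)} or {\rm (c)}.
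\end{main}

The proof rests on the conformal normalization of the top eigenvalue of $W^+$ used by Derdzi\'nski \cite{d83} and LeBrun \cite{leb}. Catino and Dameno \cite{cd} showed that LeBrun's method works whenever this eigenvalue is simple. Here we will have to let it cross the middle eigenvalue along hypersurfaces.

We do not solve the classification problem in full. In particular, we do not know whether the hypothesis $\chi(M)\neq0$ can be dropped from Theorem \ref{warp}.

\section{The Proofs of Theorems \ref{warp} and \ref{corner}}
\label{axes}

A metric with harmonic curvature has constant scalar curvature $s$ and divergence-free Weyl tensor $W$. It is also real-analytic \cite{dg}, so local Killing fields extend to the universal cover \cite{nom}. We will use the following structure theorem of Derdzi\'nski \cite[Lemma 1.1 and Theorem 1.2]{d25}.

\begin{quote}\em
A non-standard metric is locally irreducible. On a dense open set $U$, its Ricci tensor has four distinct eigenvalues and $W^+$ has three. On $U$, an orthonormal Ricci eigenframe $e_1,\dots,e_4$ diagonalizes $\mathcal R$, and satisfies $[e_i,e_j]=F_{ji}e_i-F_{ij}e_j$ for certain functions $F_{ij}$.
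\end{quote}

Here and below, $i,j,k,l$ denote distinct indices, and there is no summation convention. The bracket relations mean that, locally on $U$,
$$g=\sum_i e^{2u_i}dx_i^2,\qquad e_i=e^{-u_i}\partial_i,\qquad F_{ij}=e_iu_j .$$
Let $\lambda_i$ be the eigenvalues of the trace-free Ricci tensor $\ro$, and write the sectional curvatures of the coordinate planes as
$$K_{ij}=\sigma_{ij}+\tfrac12(\lambda_i+\lambda_j)+\tfrac{s}{12}.$$
Then $\sigma_{ij}=\sigma_{kl}$, and the numbers $\sigma_{12},\sigma_{13},\sigma_{14}$, whose sum is zero, are the eigenvalues of both $W^+$ and $W^-$. The Codazzi equation and the second Bianchi identity for $W$ read
\begin{align}
e_i\lambda_j&=(\lambda_i-\lambda_j)F_{ij},\label{cod}\\
e_i\sigma_{jk}&=(\sigma_{ij}-\sigma_{jk})F_{ik}+(\sigma_{ik}-\sigma_{jk})F_{ij},\label{bia}
\end{align}
and \eqref{bia} also holds with $K$ in place of $\sigma$. With commas denoting partial derivatives, the usual formulas for the curvature of a diagonal metric give
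\begin{align}
u_{k,ij}&=u_{i,j}u_{k,i}+u_{j,i}u_{k,j}-u_{k,i}u_{k,j},\label{dar}\\
-K_{ij}&=e_iF_{ij}+e_jF_{ji}+F_{ij}^2+F_{ji}^2+F_{ki}F_{kj}+F_{li}F_{lj}.\label{sec}
\end{align}

We need two integrability conditions for this system. Eliminating $(u_i-u_j)_{,ij}$ between them recovers the polynomial equations of \cite{d25}.

\begin{lem}
On $U$, one has
\begin{gather}
\sum_{m=1}^4(\lambda_i+\lambda_j-2\lambda_m)\,u_{m,ij}=0,\label{int1}\\
(\sigma_{il}-\sigma_{ik})(u_i-u_j)_{,ij}+3\sigma_{ij}(u_k-u_l)_{,ij}=0.\label{int2}
\end{gather}
\end{lem}
\begin{proof}
Take $(i,j,k,l)=(1,2,3,4)$. For $m=3,4$, set
$$T_m=(\lambda_1-\lambda_m)u_{1,2}u_{m,1}+(\lambda_2-\lambda_m)u_{2,1}u_{m,2}.$$
Differentiating \eqref{cod}, and using \eqref{dar} and $\sum\lambda_m=0$, we find
\begin{align*}
\lambda_{m,12}&=(\lambda_1+\lambda_2-2\lambda_m)u_{m,12}-T_m,\qquad m=3,4,\\
(\lambda_1+\lambda_2)_{,12}&=(\lambda_2-\lambda_1)(u_1-u_2)_{,12}+T_3+T_4 .
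\end{align*}
The sum of these equations is \eqref{int1}. Next, \eqref{bia} gives
\begin{align*}
\sigma_{13,1}&=(\sigma_{12}-\sigma_{13})u_{4,1}+(\sigma_{14}-\sigma_{13})u_{2,1},\\
\sigma_{13,2}&=(\sigma_{12}-\sigma_{13})u_{3,2}+(\sigma_{14}-\sigma_{13})u_{1,2}.
\end{align*}
Subtract $\partial_2$ of the first equation from $\partial_1$ of the second. By \eqref{bia} and \eqref{dar}, the terms in which the derivative falls on a $\sigma$ add up to $(\sigma_{12}-\sigma_{14})(u_3-u_4)_{,12}$. Since $2\sigma_{12}-\sigma_{13}-\sigma_{14}=3\sigma_{12}$, the result is \eqref{int2}.
\end{proof}

By an {\em axis} we will mean a connected surface $S$ on which a non-trivial Killing field $\xi$ vanishes. An axis is totally geodesic, and the flow of $\xi$ rotates its normal planes. Just as an axisymmetric harmonic function is determined by its values on the axis, a solution of \eqref{hc} is determined by data along $S$.

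\begin{lem}\label{uniq}
Let $S$ be an axis of a $4$-manifold with harmonic curvature.
\begin{enumerate}[{\rm (i)}]
\item If $W$ or $\ro$ vanishes along $S$, then it vanishes identically.
\item Let $S'$ be an axis of another such manifold. Suppose we are given an isometry $S\to S'$, covered by a parallel isometry of normal bundles, which identifies the ambient curvature tensors along $S$ and $S'$. Then the normal exponential maps extend it to an isometry of neighborhoods.
\end{enumerate}
\end{lem}
\begin{proof}
Use Fermi coordinates $(x,z)\in S\times\mathbb C$, and adapted orthonormal frames that are parallel along the normal geodesics. In case (i), let $A$ be the array of components of $W$, or of the part of $\mathcal R$ determined by $\ro$. Each of these tensors is divergence-free and satisfies the second Bianchi identity. In case (ii), let $A$ be the difference of the components of the two curvature tensors in corresponding frames. Cartan's structure equations, viewed as ordinary differential equations along the normal geodesics, then show that if $A=O(|z|^m)$, the two coframes and the two connection forms differ by $O(|z|^{m+1})$. In either case, it therefore suffices to prove that $A=0$.

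If not, let $A_m$ be the leading term of the expansion of $A$ in $z$. It is homogeneous of some degree $m\geq1$. Taking the terms of degree $m-1$ in our equations shows that, for fixed $x$, the tensor $A_m$ is closed and co-closed in each pair of indices, with respect to the flat metric on $T_xS\times\mathbb C$. Now a closed and co-closed $2$-form whose coefficients are homogeneous of degree $m\geq 1$ in $(z,\bar z)$ must have the form $\sum_a dx_a\wedge\mathrm{Re}(c_az^mdz)$. Applying this to both pairs of indices, we obtain
$$A_m=\mathrm{Re}\sum_{a,b=1}^2c_{ab}\,z^m\,(dx_a\wedge dz)\otimes(dx_b\wedge dz).$$
Rotation by $\theta$ multiplies $c_{ab}$ by $e^{i(m+2)\theta}$. Since $A_m$ is rotation-invariant, it vanishes, and this is a contradiction.
\end{proof}

From now on, let $S$ be an axis of a non-standard metric. Rotational invariance forces the eigenvalues of $W^\pm$ along $S$ to be $(w^\pm,-w^\pm/2,-w^\pm/2)$, where $w^\pm$ belongs to the $\Lambda^\pm$-part of the area form of $S$. Since $W^+$ and $W^-$ have the same spectrum, $w^+=w^-=:w$. Similarly, $\ro$ preserves $TS$ and is a multiple of the identity on the normal bundle. Thus $\mathcal R$ is determined along $S$ by $s$, $w$ and $\ro|_{TS}$, and the normal bundle is flat.

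By Lemma \ref{uniq}, any local isometry of $S$ that preserves $w$ and $\ro|_{TS}$, together with any parallel isometry of the normal bundle, now extends to a local isometry of $M$. In particular, $O(2)$ acts by isometries near each point of $S$. The hypersurfaces fixed by the reflections are orthogonal to $\xi$, so
\begin{equation}\label{static}
\xi^\flat\wedge d\xi^\flat=0 .
\end{equation}

Lemma \ref{uniq} also tells us that $w\not\equiv0$. Near a point of $S$ where $w\neq0$, the simple eigenforms of $W^+$ and $W^-$ define an analytic, $O(2)$-invariant, orthogonal splitting
$$TM=D\oplus D^\perp,\qquad D|_S=TS.$$
On $U$, we may label the eigenframe so that $D$ is spanned by $e_1,e_2$. By continuity, both $D$ and $D^\perp$ are therefore integrable and preserved by $\ro$.

\begin{lem}\label{generic}
On a dense open subset of $S$, one has $w\neq0$, and the eigenvalues $\lambda_1,\lambda_2$ of $\ro|_{TS}$ are distinct.
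\end{lem}
\begin{proof}
By analyticity, we need only exclude the possibility that $\ro|_{TS}=\lambda\, g|_{TS}$ everywhere. In that case, the Codazzi equation on $S$ makes $\lambda$ constant, and $\lambda\neq0$ by Lemma \ref{uniq}. The normal eigenvalue of $\ro$ is $-\lambda$.

Work near a point where $w\neq0$. For $i=1,2$, the functions $F_{i3},F_{i4}$ are, up to sign, components of the second fundamental form of $D^\perp$. They are therefore bounded, and $H=\frac12\sum_{i=1}^2(F_{i3}+F_{i4})e_i$ extends analytically across $S$. Letting \eqref{cod} and \eqref{bia} tend to $S$, we get $-\nabla\lambda=2\lambda H$ and $\nabla w=-3wH$ there. Hence $w$ is constant, and so is the Gauss curvature $w+\lambda+s/12$ of $S$.

The local rotations of $S$ about any of its points $x$ thus extend to isometries of $M$ that fix the normal disk at $x$. The Ricci tensor then has a repeated eigenvalue along each of these disks. Since the disks fill an open set, this is impossible.
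\end{proof}

Near a point of the set given by Lemma \ref{generic}, the eigenvectors $e_1,e_2$ of $\ro|_D$ are analytic and $O(2)$-invariant. The reflections show that $\xi$ is a Ricci eigenvector orthogonal to $D$, so we may take $e_4=\xi/|\xi|$. Let $x_1,x_2$ be analytic first integrals of $e_1^\perp,e_2^\perp$. On one leaf of $D^\perp$, choose an analytic coordinate $z=x_3e^{ix_4}$ in which $O(2)$ acts linearly, and extend it to be constant along $D$. Then $g=\sum e^{2u_i}dx_i^2$, and $S=\{x_3=0\}$. The functions $u_1,u_2,u_3$ and $v_4=u_4-\log x_3$ are analytic in $(x_1,x_2,x_3^2)$, and $u_3=v_4$ on $S$. We define functions on $S$ by
$$f=e^{u_3},\qquad y_1=u_{1,33},\qquad y_2=u_{2,33}.$$

\begin{lem}\label{axis}
The following hold on $S$, where $w_0$ is a non-zero constant, and $\nabla$ and $\Delta$ refer to the induced metric:
\begin{gather}
(u_1+u_2-u_3-v_4)_{,133}=0,\qquad y_{2,1}=y_{1,2}=0,\label{sep}\\
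(y_2-y_1)u_{2,1}=y_2(\log f)_{,1},\qquad (y_1-y_2)u_{1,2}=y_1(\log f)_{,2},\label{con}\\
-K_{i4}=f^{-1}\nabla^2f(e_i,e_i)+y_if^{-2},\qquad i=1,2,\label{hess}\\
w=w_0f^{-3},\qquad f^{-1}\Delta f=w_0f^{-3}-(y_1+y_2)f^{-2}-s/6 .\label{lap}
\end{gather}
Moreover, $y_1\not\equiv y_2$.
\end{lem}
\begin{proof}
On $S$ we have $\lambda_3=\lambda_4$, $\sigma_{12}=w$ and $\sigma_{13}=\sigma_{14}=-w/2$. Take $(i,j)=(1,3)$ in \eqref{int1} and \eqref{int2}, divide by $x_3$, and let $x_3\to0$. Equation \eqref{int2} becomes the first equation in \eqref{sep}, while \eqref{int1} becomes
$$(\lambda_3-\lambda_1)(u_1-u_3-v_4)_{,133}+(\lambda_1+\lambda_3-2\lambda_2)\,y_{2,1}=0.$$
Together, these give $2(\lambda_1-\lambda_2)y_{2,1}=0$. Thus $y_{2,1}=0$, and likewise $y_{1,2}=0$. Treating \eqref{dar} for $u_{2,13}$ and $u_{1,23}$ in the same way now yields \eqref{con}. Equation \eqref{hess} is the limit of \eqref{sec}, and \eqref{bia} gives $dw=-3w\,d\log f$. Since $K_{14}+K_{24}=s/6-w$, we obtain \eqref{lap}.

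Suppose finally that $y_1\equiv y_2$. By \eqref{sep}, their common value is constant. If it is non-zero, then $f$ is constant by \eqref{con}, so $K_{14}=K_{24}$ by \eqref{hess}, contradicting $\lambda_1\neq\lambda_2$. If it is zero, then \eqref{hess} and the Bianchi identity $e_iK_{34}=2(K_{i4}-K_{34})\,e_i\log f$ show that
$$c=f^2K_{34}+|df|^2$$
is constant. Consider the warped product $g'=g|_S+f^2g_c$, where $g_c$ is a surface metric of constant curvature $c$. Along each copy of $S$, it has the same curvature tensor as $g$ has along $S$. It also satisfies the Codazzi equations \eqref{cod}: for $i\leq2$ they are those of $g$ along $S$, and for $i\geq3$ both sides vanish. Hence $g'$ has harmonic curvature, and is locally isometric to $g$ by Lemma \ref{uniq}. But this is impossible, since the Ricci tensor of $g'$ has a repeated eigenvalue everywhere.
\end{proof}

The equations of Lemma \ref{axis} are overdetermined, and they force the axis itself to have a symmetry.

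\begin{prop}\label{second}
Let $S$ be an axis of a non-standard metric. Then some open subset of $S$ carries a non-trivial Killing field that preserves $w$ and $\ro|_{TS}$, and is an eigenvector of $\ro|_{TS}$.
\end{prop}
\begin{proof}
Work on a small open set where Lemma \ref{axis} applies and $y_1\neq y_2$. We claim that $f$ depends on at most one of $x_1,x_2$. Suppose instead that $f_{,1}f_{,2}\neq0$. By \eqref{dar} and \eqref{con},
$$(\log f)_{,12}=u_{1,2}(\log f)_{,1}+u_{2,1}(\log f)_{,2}-(\log f)_{,1}(\log f)_{,2}=0 .$$
We may therefore reparametrize $x_1$ and $x_2$ so that both are positive and $f=x_1x_2$. Equation \eqref{int1} now gives $(u_1-u_2)_{,12}=0$, which by \eqref{sep} and \eqref{con} says that
$$x_1\,y_1'(x_1)\,y_2(x_2)=x_2\,y_2'(x_2)\,y_1(x_1).$$
Thus either one of the $y_i$ vanishes identically, or $y_i=c_ix_i^\kappa$ for constants $\kappa,c_1,c_2$ with $c_1c_2\neq0$.

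First suppose that one of the $y_i$ vanishes, or that $\kappa=0$. Then $\theta=y_1/(y_1-y_2)$ is constant, and \eqref{con} reads $u_{1,2}=\theta/x_2$, $u_{2,1}=(1-\theta)/x_1$. It follows that $f^{-1}\Delta f$ has the form $x_2^{-2\theta}A(x_1)+x_1^{2\theta-2}B(x_2)$. The operator
$$L=(x_1\partial_1+2-2\theta)(x_2\partial_2+2\theta)$$
must therefore annihilate the right-hand side of the equation for $\Delta f$ in \eqref{lap}. Note that
$$Lf^{-3}=(1+2\theta)(3-2\theta)f^{-3},\qquad Lf^{-2}=4\theta(1-\theta)f^{-2}.$$
If $y_2=0$, then $\theta=1$, and $L$ annihilates both $y_1(x_1)f^{-2}$ and the constants, but not $f^{-3}$. This is a contradiction, and the case $y_1=0$ is symmetric. If $y_1,y_2$ are non-zero constants, the $f^{-3}$ term requires $\theta\in\{-\frac12,\frac32\}$. But then $y_1+y_2=(2\theta-1)(y_1-y_2)\neq0$, and the $f^{-2}$ term survives.

Now suppose that $\kappa\neq0$. Set $\gamma=-1/\kappa$, and use $t_i=1/y_i$ as coordinates. Then $f$ is a constant multiple of $|t_1t_2|^\gamma$, and \eqref{con} shows that
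$$g|_S=|t_1-t_2|^{2\gamma}\big(A(t_1)\,dt_1^2+B(t_2)\,dt_2^2\big).$$
Hence $|t_1-t_2|^{2\gamma}f^{-1}\Delta f$ is the sum of a function of $t_1$ and a function of $t_2$. In other words, $f^{-1}\Delta f$ is annihilated by
$$L'=(t_1-t_2)^2\partial_{t_1}\partial_{t_2}-2\gamma(t_1-t_2)(\partial_{t_1}-\partial_{t_2})-2\gamma(2\gamma-1).$$
This operator multiplies a monomial $|t_1|^a|t_2|^b$ by
$$b(a+2\gamma)\,\frac{t_1}{t_2}+a(b+2\gamma)\,\frac{t_2}{t_1}+\mathrm{const}.$$
Apply it to \eqref{lap}. The term $w_0f^{-3}$ produces the non-zero monomial $3\gamma^2w_0f^{-3}t_1/t_2$, for which $a-b=2$. Every other resulting monomial has $a-b$ equal to $0$, $-2$, or an odd integer. Cancellation is thus impossible, and the claim follows.

We may now assume that $f_{,2}=0$. Then $w_{,2}=0$, and $u_{1,2}=0$ by \eqref{con}. By \eqref{cod}, the functions $\lambda_1,\lambda_3,\lambda_4$ on $S$ are independent of $x_2$. Hence so are $\lambda_2$ and $u_{2,1}=\lambda_{2,1}/(\lambda_1-\lambda_2)$. After reparametrizing $x_2$, we therefore have $u_{2,2}=0$, and $\partial_2$ is the desired Killing field.
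\end{proof}

A zero of this Killing field would produce a second axis. We now show that this cannot happen.

\begin{prop}\label{meet}
A non-standard metric cannot be invariant under an effective action of $T^2$ on a neighborhood of a fixed point.
\end{prop}
\begin{proof}
Suppose that $o$ is such a fixed point. Then $T^2$ acts on $T_oM$ as a maximal torus of $SO(4)$, so two axes $S$ and $S'$ meet orthogonally at $o$.

We first check that $W(o)\neq0$. Near $o$, the metric of $S$ has the form $dt^2+h(t)^2d\theta^2$, and Lemma \ref{axis} applies for all small $t>0$, with $e_1=\partial_t$. By \eqref{sep}, \eqref{hess} and \eqref{lap},
$$-K_{24}=-\frac{h'}{3h}\,\frac{w'}{w}+C|w|^{2/3}$$
for a constant $C$. Thus $w'/w=O(t)$. Since $w$ is analytic and not identically zero, it follows that $w(o)\neq0$.

The splitting $D\oplus D^\perp$ is therefore defined near $o$, and its leaves through $o$ are $S$ and $S'$. Choose rotationally symmetric isothermal coordinates $x_1e^{ix_2}$ on $S$ and $x_3e^{ix_4}$ on $S'$, and extend them to be constant along $D^\perp$ and $D$, respectively. Because of the reflection symmetries, these coordinates diagonalize both $g$ and $\ro$. Set
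$$X=\tfrac12x_1^2,\qquad Y=\tfrac12x_3^2,\qquad v_2=u_2-\log x_1,\qquad v_4=u_4-\log x_3 .$$
Then $u_1,v_2,u_3,v_4$ are analytic functions of $(X,Y)$, and by rescaling the coordinates we may assume that they vanish at $o$. The differences
$$\alpha=u_1-v_2,\qquad\beta=u_3-v_4$$
vanish on both axes, in each case either by smoothness or by our choice of isothermal coordinates. According to \eqref{sep}, $v_{2,Y}$ is constant on $S=\{Y=0\}$, and $v_{4,X}$ is constant on $S'=\{X=0\}$. We thus have expansions
$$
\begin{array}{ll}
v_2(X,0)=aX+\cdots, & v_4(0,Y)=bY+\cdots,\\[2pt]
v_4(X,0)=pX+\frac12p'X^2+\cdots,\qquad & v_2(0,Y)=qY+\frac12q'Y^2+\cdots,\\[2pt]
v_{2,Y}(X,0)=q, & v_{4,X}(0,Y)=p,\\[2pt]
v_{4,Y}(X,0)=b+mX^2+\cdots, & v_{2,X}(0,Y)=a+nY^2+\cdots .
\end{array}
$$
Interchanging the axes interchanges $(X,\alpha,a,p,p',m)$ and $(Y,\beta,b,q,q',n)$, so every formula below has a mirror image. At $o$ we have $K_{12}=-2a$ and $K_{34}=-2b$, while \eqref{hess} shows that the other $K_{ij}$ equal $-(p+q)$. Hence
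\begin{equation}\label{ato}
3w(o)=2(p+q-a-b),\qquad (\lambda_1-\lambda_3)(o)=2(b-a).
\end{equation}
We will compute the coefficient $E$ of $XY$ in $\sigma_{14}-\sigma_{13}$ in two ways.

Equation \eqref{dar} for $u_{2,13}$ and $u_{4,13}$ reads
\begin{align*}
(1+2Xv_{2,X})\,\alpha_{,Y}&=2X\,(v_{2,XY}-u_{3,X}v_{2,Y}),\\
(1+2Yv_{4,Y})\,\beta_{,X}&=2Y\,(v_{4,XY}-u_{1,Y}v_{4,X}).
\end{align*}
On $S$, it follows that
\begin{equation}\label{ab}
\begin{aligned}
\alpha_{,Y}&=-2pqX+(4apq-2qp')X^2+\cdots,\\
\beta_{,Y}&=-2pqX+(2m-qp'+2p^2q)X^2+\cdots .
\end{aligned}
\end{equation}
The first equation in \eqref{sep} says that $(\alpha-\beta+2v_2-2v_4)_{,Y}$ is constant on $S$. Its $X^2$ coefficient therefore gives
\begin{equation}\label{m}
4m=4apq-2p^2q-qp' .
\end{equation}
To find $p'$, note that \eqref{hess} and \eqref{ab} imply that
$$\lambda_1-\lambda_2=2(K_{14}-K_{24})=-4(p'+p^2-2ap-pq)X+\cdots$$
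on $S$. On the other hand, \eqref{cod} and $\sum\lambda_i=0$ give
$$(\lambda_1-\lambda_2)_{,1}=-2(\lambda_1-\lambda_2)u_{2,1}-2(\lambda_1-\lambda_3)v_{4,1}$$
there, so that $\lambda_1-\lambda_2=2(a-b)pX+\cdots$ by \eqref{ato}. Thus
$$p'=p\,\big(2a-p+q-\tfrac12(a-b)\big).$$
Combining this formula and \eqref{m} with their mirror images, we obtain
\begin{equation}\label{sums}
qp'+pq'=2pq(a+b),\qquad 4(m+n)=-3pq\,w(o).
\end{equation}

Now $2(\sigma_{14}-\sigma_{13})=K_{14}+K_{23}-K_{13}-K_{24}$. Setting $\psi=u_3+v_4-u_1-v_2$, we therefore deduce from \eqref{sec} that
$$\sigma_{14}-\sigma_{13}=Xe^{-2u_1}\big(\beta_{,XX}+\beta_{,X}\psi_{,X}\big)+Ye^{-2u_3}\big(\alpha_{,YY}-\alpha_{,Y}\psi_{,Y}\big).$$
By \eqref{ab}, the first summand contributes $4m-2qp'+4apq$ to $E$, and the second contributes the mirror image of this expression. In view of \eqref{sums},
$$E=-3pq\,w(o).$$
However, applying \eqref{bia} to $\sigma_{14}$ and to $\sigma_{13}=\sigma_{24}$ gives
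$$(\sigma_{14}-\sigma_{13})_{,3}=-2(\sigma_{14}-\sigma_{13})u_{4,3}+(\sigma_{34}-\sigma_{14})u_{1,3}-(\sigma_{34}-\sigma_{13})u_{2,3}.$$
Dividing by $x_3$ and letting $x_3\to0$, we find that $(\sigma_{14}-\sigma_{13})_{,Y}=\frac34w\,\alpha_{,Y}$ on $S$. Hence we also have
$$E=-\tfrac32pq\,w(o).$$

Since $w(o)\neq0$, it follows that $pq=0$, and by symmetry we may assume that $q=0$. This says that $y_2\equiv0$ on $S$. Because $u_{2,1}\neq0$ near $o$, equation \eqref{con} then forces $y_1\equiv0$ as well, contrary to Lemma \ref{axis}.
\end{proof}

Two independent commuting Killing fields that vanish at a point span a Cartan subalgebra of $\mathfrak{so}(4)$ there, and so generate an effective $T^2$-action on a small ball. Proposition \ref{meet} therefore proves Theorem \ref{corner}. It also has a global consequence. The arguments about zeros of Killing fields used here and in the proof of Theorem \ref{warp} are similar to that of \cite[Lemma 1.1]{dp2}.

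\begin{prop}\label{euler}
Every closed axis $S$ of a non-standard metric has $\chi(S)=0$.
\end{prop}
\begin{proof}
The Killing field of Proposition \ref{second} extends to a Killing field $\eta$ on the universal cover of $S$. By analyticity, $\eta$ still preserves $w$ and $\ro|_{TS}$, and is still an eigenvector of the latter. Two non-trivial Killing fields that are everywhere parallel to each other differ by a constant factor. By Lemma \ref{generic}, there are therefore at most two such fields up to scale, and the deck group has a finite-index subgroup that preserves $\mathbb R\eta$.

If $\chi(S)\neq0$, then $\eta$ must have a zero, since it would otherwise define a line field on a finite cover of $S$. Near this zero, the flow of $\eta$ extends by Lemma \ref{uniq} to a circle of isometries of $M$ that preserves a parallel normal frame. Together with the rotations about $S$, this gives a $T^2$-action of the kind excluded by Proposition \ref{meet}.
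\end{proof}

\begin{proof}[Proof of Theorem \ref{warp}]
Suppose that $g$ is non-standard. The warping function is then non-constant, because $g$ is locally irreducible. The fiber of a non-trivial warped product with harmonic curvature is Einstein \cite[Lemma 1.2]{dp1}, and so is tangent to a Ricci eigenspace. It is therefore one-dimensional, and translation along it defines a Killing field $\xi$ that satisfies \eqref{static} and is a Ricci eigenvector. Both properties persist when $\xi$ is extended to the universal cover.

There are at most four such Killing fields up to scale. Replacing $M$ by a finite cover, we may thus assume that the deck group preserves $\mathbb R\xi$. Since $\chi(M)\neq0$, the field $\xi$ must have a zero. Now \eqref{static} implies that $d\xi^\flat\wedge d\xi^\flat=0$, so $\nabla\xi$ has rank two at every zero. Hence all components of the zero set are axes, and the flow of $\xi$ is periodic. Deck transformations preserve the period, and so send $\xi$ to $\pm\xi$.

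After passing to a further double cover if necessary, we therefore have an isometric circle action on $M$ whose fixed set consists of closed axes. Since $\chi(M)$ is the sum of their Euler characteristics \cite{kob}, this contradicts Proposition \ref{euler}.
\end{proof}

\begin{proof}[Proof of the Corollary]
Suppose that $g$ is non-standard. A Killing field with a non-isolated zero has an axis, and so satisfies \eqref{static}. The metric is then locally a warped product away from the zeros, contradicting Theorem \ref{warp}.

If the isometry group has dimension at least two, then either it contains a $2$-torus, or its Lie algebra is $\mathfrak{su}(2)$. A $2$-torus has a fixed point because $\chi(M)\neq0$, and this contradicts Theorem \ref{corner}. In the second case, note that Killing fields preserve the Ricci eigenlines on $U$, and so locally have the form $\sum k_i(x_i)\partial_i$. Some component would then give a non-trivial action of $\mathfrak{su}(2)$ on an interval. This is impossible, since $\mathfrak{su}(2)$ has no subalgebra of codimension one. Hence $g$ is standard.

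Finally, let $M$ be simply connected. A metric of type (b) is then round, by the theorems of Kuiper \cite{kui} and Obata \cite{oba}. The de Rham decomposition theorem excludes type (c). Applied to $g$ in case (d), and to the local product metric $|W|^{2/3}g$ in case (e), it shows that $M=S^2\times S^2$.
\end{proof}

\section{The Proof of Theorem \ref{frame}}
\label{frames}

Suppose that $g$ satisfies the hypotheses of Theorem \ref{frame}, but is non-standard. Two smooth Ricci eigenframes differ on $U$ by a signed permutation, and by continuity they do so everywhere on their common domain. After passing to a finite cover, we may thus assume that $M$ has a global smooth eigenframe. The functions $F_{ij}$ and $\sigma_{ij}$ are then smooth on all of $M$, and \eqref{bia} and \eqref{sec} hold everywhere.

Write $(\sigma_1,\sigma_2,\sigma_3)=(\sigma_{12},\sigma_{13},\sigma_{14})$, and introduce the vector fields
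\begin{align*}
\theta_1&=F_{12}e_1+F_{21}e_2+F_{34}e_3+F_{43}e_4,\\
\theta_2&=F_{13}e_1+F_{31}e_3+F_{24}e_2+F_{42}e_4,\\
\theta_3&=F_{14}e_1+F_{41}e_4+F_{23}e_2+F_{32}e_3 .
\end{align*}
Since $\dv e_i=\sum_{j\neq i}F_{ij}$, equations \eqref{bia} and \eqref{sec} give
\begin{align}
\nabla\sigma_a&=(\sigma_b-\sigma_a)\theta_c+(\sigma_c-\sigma_a)\theta_b,\label{grad}\\
\dv\theta_a&=\langle\theta_a,\theta_b+\theta_c\rangle-\langle\theta_b,\theta_c\rangle-2\sigma_a-s/6\label{div}
\end{align}
whenever $\{a,b,c\}=\{1,2,3\}$. On the set where $\sigma_a>0$, define
$$V_a=\sigma_a^{-1/3}(\sigma_c-\sigma_b)(\theta_b-\theta_c).$$
Up to a constant, the flux of $V_a$ is that of the Lee form of the $\sigma_a$-eigenform of $W^+$, computed in the rescaled metric $\sigma_a^{2/3}g$. The following identity is a divergence form of the Weitzenb\"ock computations in \cite{leb,cd}.

\begin{lem}\label{flux}
Wherever $\sigma_a>0$,
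$$\dv V_a=2\sigma_a^{-1/3}\left[(\sigma_b-\sigma_c)^2+\frac{(\sigma_a-\sigma_b)(\sigma_a-\sigma_c)}{3\sigma_a}\,|\theta_b-\theta_c|^2\right].$$
\end{lem}
\begin{proof}
Set $\tau=\sigma_c-\sigma_b$, $N=\theta_b-\theta_c$ and $P=\theta_b+\theta_c$. By \eqref{grad} and \eqref{div},
\begin{gather*}
\nabla\sigma_a=-\tfrac32\sigma_aP+\tfrac12\tau N,\qquad
\nabla\tau=\tfrac32\sigma_aN-\tfrac12\tau P-2\tau\theta_a,\\
\dv N=2\langle\theta_a,N\rangle+2\tau .
\end{gather*}
In the divergence of $V_a=\sigma_a^{-1/3}\tau N$, the terms involving $P$ and $\theta_a$ cancel, leaving
$$\dv V_a=\sigma_a^{-1/3}\Big[2\tau^2+\frac{9\sigma_a^2-\tau^2}{6\sigma_a}|N|^2\Big].$$
Finally, $9\sigma_a^2-\tau^2=4(\sigma_a-\sigma_b)(\sigma_a-\sigma_c)$.
\end{proof}

Thus $\dv V_a\geq0$ on the open set $M_a$ where $\sigma_a$ is strictly the largest eigenvalue. The complement of $M_1\cup M_2\cup M_3$ has measure zero, because the discriminant of $W^+$ is a non-trivial analytic function. The main point is that the contributions from the walls between these sets also have a favorable sign.

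\begin{prop}\label{walls}
For each $a$, one has $\dv V_a\equiv0$ on $M_a$.
\end{prop}
\begin{proof}
Choose a smooth non-decreasing function $\zeta$ with $\zeta(t)=0$ for $t\leq-1$ and $\zeta(t)+\zeta(-t)=1$. Let $|\sigma|^2=\sum\sigma_a^2$, and for $0<\varepsilon\ll\delta$ set
$$\rho=\zeta\Big(\frac{|\sigma|}{\delta}-2\Big),\qquad
\phi_a=\zeta\Big(\frac{\sigma_a-\sigma_b}{\varepsilon}\Big)\,\zeta\Big(\frac{\sigma_a-\sigma_c}{\varepsilon}\Big).$$
On the support of $\rho\phi_a$, we have $\sigma_a\geq|\sigma|/3\geq\delta/3$. Hence $\rho\phi_aV_a$ is a smooth vector field on $M$, and
\begin{equation}\label{stokes}
0=\sum_a\int_M\Big[\rho\,\phi_a\dv V_a+\phi_a\langle\nabla\rho,V_a\rangle+\rho\,\langle\nabla\phi_a,V_a\rangle\Big]\,d\mu .
\end{equation}
As $\varepsilon\to0$, the first term tends to $\sum_a\int_{M_a}\rho\dv V_a\,d\mu$, by dominated convergence.

The $\theta_a$ are bounded, so \eqref{grad} gives $|\nabla\sigma_a|\leq C|\sigma|$. Thus $|\nabla\rho|$ is bounded independently of $\delta$, while $\phi_a|V_a|\leq C\delta^{2/3}$ on its support. The second term is therefore $O(\delta^{2/3})$, uniformly in $\varepsilon$.

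The third term is supported in three disjoint sets, on each of which the two largest eigenvalues differ by at most $\varepsilon$. On the set where these are $\sigma_1$ and $\sigma_2$, we have $\phi_1+\phi_2=1$ and $\phi_3=0$, so the integrand is
$$\frac{\rho}{\varepsilon}\,\zeta'\Big(\frac{\sigma_1-\sigma_2}{\varepsilon}\Big)\,\big\langle\nabla(\sigma_1-\sigma_2),\,V_1-V_2\big\rangle .$$
For fixed $\delta$, however, on this set we have
\begin{align*}
\nabla(\sigma_1-\sigma_2)&=3\sigma_1(\theta_1-\theta_2)+O(\varepsilon),\\
V_1-V_2&=3\sigma_1^{2/3}(\theta_1-\theta_2)+O(\varepsilon).
\end{align*}
The integrand is therefore bounded below independently of $\varepsilon$. Since the measure of the set tends to zero, the lower limit of the third term as $\varepsilon\to0$ is non-negative.

It now follows from \eqref{stokes} that $\sum_a\int_{M_a}\rho\dv V_a\,d\mu\leq C\delta^{2/3}$. The integrands are non-negative, so letting $\delta\to0$ proves the proposition.
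\end{proof}

By Lemma \ref{flux} and Proposition \ref{walls}, the two smaller eigenvalues of $W^+$ agree almost everywhere. This is impossible for a non-standard metric, so $g$ must be standard. Since the Ricci tensor of a metric of type (a), (d) or (e) has a repeated eigenvalue, the last assertion of Theorem \ref{frame} follows as well.

\bigskip
\noindent
{\sc Keywords:} harmonic curvature, Codazzi tensor, warped product, Killing field, Weyl curvature.

\medskip
\noindent
{\sc MSC classification:} 53C25 (Primary), 53B20, 53C24.

\end{document}
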